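\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exam}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\lam}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\FF}{\mathfrak F}
\newcommand{\rel}{\mathfrak R}
\newcommand{\LL}{\mathcal L}
\newcommand{\scJ}{\mathcal J}
\newcommand{\scM}{\mathcal M}
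\newcommand{\scP}{\mathcal P}
\newcommand{\scS}{\mathcal S}
\newcommand{\scT}{\mathcal T}
\newcommand{\IM}{\mathfrak{im}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[]{\large THE ROOT SPACES OF INTERSECTION MATRIX\\ ALGEBRAS OF EXCEPTIONAL SINGULARITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: Primary 17B65; Secondary 17B69, 17B56, 32S25}

\begin{abstract}
We prove that Slodowy's intersection matrix algebra has infinite-dimensional root spaces at all imaginary roots for every hypersurface singularity whose Milnor lattice has exactly two negative squares, in particular for the fourteen exceptional unimodal singularities. When the lattice is nondegenerate, we determine the root multiplicities of its vertex operator quotient, which are finite, and show that this quotient admits no finite presentation.
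\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Lie algebras whose real roots are the vanishing cycles of a singularity. The search for such algebras, begun by Saito \cite{S} and Slodowy \cite{Sl}, is one of the sources of the theories of extended affine and root graded Lie algebras (\cite{AABGP}, \cite{BM}, \cite{BZ}). There are two general constructions. Slodowy attaches to a basis $B$ of vanishing cycles the \emph{intersection matrix algebra} $\IM(B)$, given by generators and relations. Saito and Yoshii \cite{SY} use the algebra $\g$ generated by the vertex operators of the vanishing cycles. The second is a quotient of the first.

For a simple singularity, both are the corresponding finite-dimensional simple Lie algebra. Intersection matrix algebras of semidefinite forms were identified by Berman--Moody \cite{BM} and Benkart--Zelmanov \cite{BZ} (see also \cite{MRY}, \cite{BG}). For a simple elliptic singularity, $\IM(B)=\g$ is a toroidal algebra. It has finite root multiplicities and a finite presentation of Serre type (\cite{SY}, extended in \cite{Y}), and modulo its centre it is a module of finite rank over its centroid, which is described by Benkart--Neher \cite{BN}. Beyond the simple elliptic and cusp singularities come the fourteen exceptional unimodal ones, whose lattices have two negative squares. One would like to know whether the elliptic theory continues there. Are the root spaces finite-dimensional? Do the two constructions agree? Is there a Serre-type theorem? As far as we know, these questions have remained open.

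We will answer them for all vanishing lattices of signature $(d-2,2)$ that contain two hyperbolic planes. The algebra $\g$ is Borcherds' Lie algebra of physical states, so its root multiplicities are finite and explicit (Theorem \ref{phys}). Our main result, Theorem \ref{main}, says that \emph{every imaginary root space of $\IM(B)$ is infinite-dimensional, and remains so after any finite number of relations of $\g$ has been imposed}. Thus the two constructions differ, and $\g$ is not finitely presented. The discrepancy is not accounted for by a centre or a centroid: between $\IM(B)$ and $\g$ we construct Lie algebras with trivial centre and trivial centroid in which the isotropic roots have any prescribed multiplicity $\ge d-2$ (Theorem \ref{family}).

The reason is topological. In signature $(d-2,2)$ the set of vectors of negative norm has the homotopy type of a circle. A word in the root vectors, acting on a module whose weights have negative norm, traces out a path in this set, and the words occurring in one relation can wind differently. The resulting defect is an operator of finite rank. Its traces give infinitely many independent extensions of $\g$ by one fixed module, and all of them satisfy Slodowy's relations.

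\section{Lie algebras attached to a lattice}

\subsection{Root systems with two negative squares}

All Lie algebras are over $\CC$. Let $U$ denote the even unimodular lattice of signature $(1,1)$. Until Section \ref{radical}, we assume that
\begin{equation}\label{L}
L\cong U\oplus U\oplus K,\qquad K\neq 0\ \hbox{ even and positive definite.}
\end{equation}
We put $d=\operatorname{rank}L$ and $\h=\CC\otimes L$, and we call $\ga^2=(\ga,\ga)$ the \emph{norm} of $\ga$. Let
$$\De=\{\al\in L\mid \al^2=2,\ (\al,L)=\ZZ\},$$
and let $r_\al$ be the reflection in a vector $\al$ of norm $2$. A vector $\ga\in L$ is \emph{imaginary} if $\ga\ne0$ and $\ga^2\le0$, and \emph{isotropic} if $\ga\neq0$ and $\ga^2=0$. A \emph{generating basis} is a basis $B\subseteq\De$ of $L$ such that the group generated by the $r_b$, $b\in B$, is transitive on $\De$.

A decomposition \eqref{L} provides isotropic vectors $\de_1,\de_2,\de_1^*,\de_2^*$ spanning $U\oplus U$, with $(\de_i,\de_j^*)=\de_{ij}$ and $(\de_1,\de_2)=(\de_1^*,\de_2^*)=0$. We call $P=\ZZ\de_1+\ZZ\de_2$ a \emph{standard plane}. Any basis of $P$ can serve as $\de_1,\de_2$. We write $\ga\mapsto\bar\ga$ for the natural map $L\to P^*=\Hom(P,\ZZ)$. Every $\ga\in L$ is orthogonal to a primitive vector of $P$. If $\al^2=2$ and $\bar\al$ is primitive, then $\al\in\De$.

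\begin{exam}\label{sing}
Let $L$ be the Milnor lattice of an isolated surface singularity in $\CC^3$, with the sign of the intersection form reversed. Assume that the singularity is not simple, simple elliptic or a cusp. By Ebeling (\cite{E1}, see also \cite{E2}), $L$ contains $U\oplus U\oplus A_2$, the set of vanishing cycles is $\De$, and every distinguished basis is a generating basis. Hence \eqref{L} holds whenever $L$ is nondegenerate with two negative squares. This is the case for the fourteen exceptional unimodal singularities and for the bimodal singularities. For instance, $x^2+y^3+z^7$ has $L=U\oplus U\oplus E_8$.
\end{exam}

\begin{defn}
Let $B$ be a generating basis. Consider the $L$-graded Lie algebra generated by $\h$ in degree $0$ and by $e_b,f_b$ in degrees $b,-b$ $(b\in B)$, with relations
$$[\h,\h]=0,\quad [a,e_b]=(a,b)e_b,\quad [a,f_b]=-(a,b)f_b,\quad [e_b,f_b]=b\qquad(a\in\h).$$
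The \emph{intersection matrix algebra} $\IM(B)$ is its quotient by the ideal generated by all homogeneous elements whose deg.\ has norm greater than $2$.
\end{defn}

This is the algebra of \cite{Sl} and \cite{BM}. The Serre-type relations listed there have degrees of norm at least $4$, so they need not be mentioned separately.

\begin{defn}
A \emph{realization} of $\De$ is an $L$-graded Lie algebra $\LL$ such that
\begin{itemize}
\item[(i)] $\LL_0=\h$, and $[a,x]=(a,\ga)x$ for $a\in\h$ and $x\in\LL_\ga$;
\item[(ii)] $\LL_\ga=0$ if $\ga^2>2$;
\item[(iii)] $\dim\LL_\al=1$ and $[\LL_\al,\LL_{-\al}]=\CC\al$ for $\al\in\De$;
\item[(iv)] the spaces $\LL_\al$, $\al\in\De$, generate $\LL$.
\end{itemize}
\end{defn}

\begin{lem}\label{real}
Let $\LL$ be a realization of $\De$, and let $B$ be a generating basis. Any choice of $e_b\in\LL_b$ and $f_b\in\LL_{-b}$ with $[e_b,f_b]=b$ defines an epimorphism $\IM(B)\to\LL$. The centre of $\LL$ is zero, and its centroid is $\CC\,\mathrm{id}$.
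\end{lem}

\begin{proof}
The homomorphism exists by (i) and (ii). By (ii), $\ad e_b$ and $\ad f_b$ are locally nilpotent. The automorphism $\exp(\ad e_b)\exp(-\ad f_b)\exp(\ad e_b)$ maps $\LL_\ga$ onto $\LL_{r_b\ga}$, and it preserves the image of $\IM(B)$ as well as every ideal. By transitivity, the image contains all $\LL_\al$, $\al\in\De$, and so it is $\LL$. For the same reason the ideal generated by $\LL_b$ is $\LL$. The statement about the centroid now follows from \cite[Prop.~3.1(b)]{BN}. The centre is zero by (i), since the form is nondegenerate.
\end{proof}

\subsection{Physical states}

We recall some facts about the lattice vertex algebra $V$ of $L$; see \cite{Bo} or \cite[Ch.~5]{K}. As a space, $V=\bigoplus_{\ga\in L}\scS e^\ga$, where $\scS$ is the symmetric algebra on the elements $a(-j)$ for $a\in\h$ and $j\geq1$. The \emph{level} is the grading of $\scS$ in which $a(-j)$ has degree $j$. On $\scS e^\ga$, the operator $a(0)$ is the scalar $(a,\ga)$. For $j\ge1$, $a(j)$ is the derivation of $\scS$ sending $a'(-i)$ to $j(a,a')\de_{ij}$. Fix a bimultiplicative $\eta:L\times L\to\{\pm1\}$ with $\eta(\ga,\ga)=(-1)^{\ga^2/2}$. The basic fields are $a(z)=\sum_j a(j)z^{-j-1}$ and
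$$Y(e^\be,z)=\exp\Big(\sum_{j>0}\frac{\be(-j)}{j}z^j\Big)\exp\Big(-\sum_{j>0}\frac{\be(j)}{j}z^{-j}\Big)\,e_\be\, z^{\be(0)},$$
where $e_\be\, e^\ga=\eta(\be,\ga)e^{\be+\ga}$. We write $Y(u,z)=\sum_n u_{(n)}z^{-n-1}$.

The Virasoro operator $L_0$ acts on the level $k$ part of $\scS e^\ga$ by $k+\ga^2/2$. Let $V^s$ be its eigenspace for $s\in\ZZ$. Each $V^s_\ga=V^s\cap\scS e^\ga$ is finite-dimensional. It is zero for $\ga^2>2s$, and it equals $\CC e^\ga$ for $\ga^2=2s$. A vector is \emph{primary} if it is killed by all $L_n$ with $n>0$. Let $\scP^s\subseteq V^s$ be the space of primary vectors. Then
$$\p=\scP^1/L_{-1}\scP^0,\qquad [x,y]=x_{(0)}y,$$
is the \emph{Lie algebra of physical states}. It is $L$-graded with $\p_0=\h$. It acts on $V$ through the operators $x_{(0)}$, which commute with all $L_n$. Hence each $V^s$ and each $\scP^s$ is a $\p$-module, and
\begin{equation}\label{comm}
[x_{(0)},u_{(n)}]=(x_{(0)}u)_{(n)}\qquad(x\in\p,\ u\in V).
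\end{equation}

For $\mu$ isotropic and $a\in\h$ with $(a,\mu)=0$, set $A(a,\mu)=a(-1)e^\mu\in\p_\mu$. Its field is $a(z)Y(e^\mu,z)$. For $\al\in\De$ with $(\al,\mu)=0$, we have
\begin{equation}\label{br}
\begin{gathered}
{}[e^\al,e^{-\al}]=-\al,\qquad [e^\al,e^{\mu-\al}]=\pm A(\al,\mu),\\
[A(a,\mu),A(a,-\mu)]=\pm(a,a)\mu .
\end{gathered}
\end{equation}
Following \cite{SY}, we let $\g$ be the subalgebra of $\p$ generated by the $e^\al$, $\al\in\De$. It is a realization of $\De$.

An $L$-graded $\p$-module $\scM$ will be called \emph{bounded} if $\h$ acts on $\scM_\lam$ by the weight $\lam$ and the norms of the weights of $\scM$ are bounded above.

\begin{lem}\label{inj}
Let $\scM$ be a bounded module, and let $\lam\in L$.
\begin{itemize}
\item[(a)] For $\al\in\De$, the map $e^\al:\scM_\lam\to\scM_{\lam+\al}$ is injective if $(\lam,\al)<0$, and it is surjective if $(\lam+\al,\al)>0$.
\item[(b)] If $\mu$ is isotropic and $(\lam,\mu)<0$, then some element of $\p_\mu$ maps $\scM_\lam$ injectively into $\scM_{\lam+\mu}$.
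\end{itemize}
\end{lem}

\begin{proof}
(a) The elements $e^{\pm\al}$ act locally nilpotently, so this is $\mathfrak{sl}_2$-theory.

(b) Choose $a\perp\mu$ with $(a,a)\ne0$, and put $X=A(a,\mu)$ and $Y=A(a,-\mu)$. By \eqref{br}, $[X,Y]$ acts on all the spaces $\scM_{\lam+k\mu}$ by one nonzero scalar $c$. If $0\ne v\in\scM_\lam$ and $Xv=0$, then $XY^kv=kc\,Y^{k-1}v$, whence $Y^kv\neq0$ for all $k$. This is impossible, because $(\lam-k\mu)^2\to\infty$.
\end{proof}

\section{Root multiplicities of the vertex operator realization}

Define $p_r(k)$ by $\sum_kp_r(k)q^k=\prod_{n\ge1}(1-q^n)^{-r}$, with $p_r(k)=0$ for $k<0$.

\begin{prop}\label{ddf}
Let $P$ be a standard plane, let $\ga\in L$ be such that $\bar\ga$ is primitive, and let $k\geq0$. The space of primary vectors of level $k$ in $\scS e^\ga$ has dimension $p_{d-1}(k)$. It is spanned by vectors
$$A(a_1,\mu_1)\cdots A(a_r,\mu_r)\,e^{\ga'},$$
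where $0\ne\mu_i\in P$, $\ga'\in\ga+P$ and $\ga'^2=\ga^2+2k$.
\end{prop}

\begin{proof}
Choose the basis of $P$ so that $(\ga,\de_1)=1$ and $(\ga,\de_2)=0$.

We first bound the dimension from above. Grade $\scS$ by giving degree $1$ to the $\de_1(-j)$, degree $-1$ to the $\de_1^*(-j)$, and degree $0$ to the $a(-j)$ with $a\perp\de_1,\de_1^*$. For $n>0$, the operator $L_n$ on $\scS e^\ga$ is the sum of $\ga(n)$ and a quadratic expression of degree $0$. Its component of lowest degree is therefore $\de_1^*(n)=n\,\pa/\pa\de_1(-n)$. Consequently, the lowest component of a primary vector involves none of the variables $\de_1(-n)$. This bounds the dimension by $p_{d-1}(k)$.

Now let $c_1,\dots,c_{d-3}$ be a basis of $(\CC\otimes K)\oplus\CC\de_2^*$. For each $n\ge1$, consider the $d-1$ operators
\begin{equation}\label{ops}
A(c_i,-n\de_1),\qquad A(\de_2,-n\de_1),\qquad A(\de_1^*+n\de_2^*,\ \de_2-n\de_1).
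\end{equation}
Each has the form $A(a,\mu)$ with $\mu\in P$ and $(\mu,\ga')=-n$ for all $\ga'\in\ga+P$. So it raises the level by $n$ on the spaces $\scS e^{\ga'}$. Order these operators. There are $p_{d-1}(k)$ ordered monomials in which the indices $n$ add up to $k$. Apply each of them to the vector $e^{\ga'}$ for which the result lies in $\scS e^\ga$. We obtain primary vectors of level $k$ of the required form, and it remains to see that they are linearly independent.

For this we use a second grading of $\scS$, in which the $c_i(-j)$ and $\de_1^*(-j)$ have degree $1$ and the $\de_1(-j),\de_2(-j)$ have degree $0$. For $\mu\in P$, the first exponential in $Y(e^\mu,z)$ preserves this degree. The second is the identity plus terms that lower it. If $a=c_i$ or $a=\de_1^*+n\de_2^*$, the highest component of $a(z)$ has degree $1$ and consists of creation operators. If $a=\de_2$, it has degree $0$, and it again consists of creation operators, because $(\de_2,\ga')=0$. Hence the highest component of an operator \eqref{ops} is, up to sign, multiplication by
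$$\Res_z\ z^{-n}\Big(\sum_{j\ge1}a(-j)z^{j-1}\Big)\exp\Big(\sum_{j>0}\frac{\mu(-j)}{j}z^j\Big),$$
taken with $a$ and $\mu$ as in \eqref{ops}. This polynomial is $a(-n)$ plus terms that are at least quadratic in the variables. The linear parts $a(-n)$ of all these polynomials are linearly independent, so the polynomials are algebraically independent. The highest components of our vectors are, up to sign, distinct monomials in them. Thus the vectors are linearly independent.
\end{proof}

We also need to know that the operators in Proposition \ref{ddf} come from $\g$. Let $\mu$ be a nonzero multiple of a primitive vector of $P$, say of $\de_1$. For $\kappa\in K$ and $j\in\ZZ$, the vector
$$\al=\de_2^*+\kappa+(1-\kappa^2/2)\de_2+j\de_1$$
is orthogonal to $\mu$, and both $\al$ and $\mu-\al$ lie in $\De$. Since $K\neq0$, these vectors span $\mu^\perp$ over $\CC$. So by \eqref{br},
\begin{equation}\label{photon}
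A(a,\mu)\in\sum_{\al,\ \mu-\al\,\in\De}\CC\,[e^\al,e^{\mu-\al}]\qquad(0\ne\mu\in P,\ a\perp\mu).
\end{equation}

\begin{thm}\label{phys}
We have $\g=\p$. For $0\neq\ga\in L$,
$$\dim\g_\ga=p_{d-1}(1-\ga^2/2)-p_{d-1}(-\ga^2/2).$$
In particular, isotropic roots have multiplicity $d-2$.
\end{thm}

\begin{proof}
Clearly $\g_0=\h$. If $\bar\ga$ is primitive, then $\g_\ga=\p_\ga$ by \eqref{photon} and Proposition \ref{ddf} with $k=1-\ga^2/2$, since the vectors $\ga'$ there belong to $\De$.

Let $\ga\ne0$ be arbitrary, and choose the basis of $P$ so that $(\ga,\de_1)=0$. For $v\in L$ orthogonal to $\de_1$ and $\de_1^*$, the vector $\de_1^*+v+(1-v^2/2)\de_1$ lies in $\De$. Not all of these vectors are orthogonal to $\ga$. Hence there is $\al\in\De$ with $(\al,\de_1)=\pm1$ and $(\al,\ga)>0$. Then $\bar\ga-\bar\al$ is primitive, and Lemma \ref{inj}(a) gives $\p_\ga=[e^\al,\p_{\ga-\al}]\subseteq\g$.

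The space of primary vectors of level $k$ in $\scS e^\ga$ depends only on the vector $\ga$ in the complex quadratic space $\h$. By Witt's theorem, an isometry of $\h$ takes $\ga$ to $\de_1^*+(\ga^2/2)\de_1$. So this space has dimension $p_{d-1}(k)$ for every $\ga\neq0$. Finally, $L_{-1}$ is injective on $\scS e^\ga$, being multiplication by $\ga(-1)$ plus an operator that preserves the polynomial degree. The formula follows.
\end{proof}

\begin{rems}
The dimension formula for $\p$ goes back to the no-ghost theorem (\cite{Br}, \cite{GT}, \cite{Bo}). The first two families in \eqref{ops} are the transversal operators of Del Giudice--Di Vecchia--Fubini \cite{DDF}. The third replaces Brower's longitudinal operators \cite{Br}, and it is available in $\g$ because $L$ has a second isotropic direction. Gebert and Nicolai \cite{GN} observe that for continuous momenta all physical states arise by scattering of tachyons, and that this fails on the Lorentzian lattice of $E_{10}$. There the real root vectors generate a proper subalgebra of $\p$, for whose multiplicities no such formula is known (see \cite{CKMN} for recent work in the hyperbolic case).
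\end{rems}

\section{Winding numbers of relations}

\subsection{A general construction}

Let $\FF$ be the free Lie algebra on a basis of $\h$ and on symbols $x_\al$, $\al\in\De$, with its natural $L$-grading. Let $\pi:\FF\to\g$ be the epimorphism that is the identity on $\h$ and sends $x_\al$ to $e^\al$. Put $\rel=\ker\pi$. We regard $\g$-modules as $\FF$-modules.

Fix a negative definite plane in $L_\RR=\RR\otimes L$, identify it with $\CC$, and let $Z:L_\RR\to\CC$ be the orthogonal projection. Then $\ga^2=\ga_+^2-|Z(\ga)|^2$, where $\ga_+$ lies in the positive definite complement. The open set
$$\scT=\{\ga\in L_\RR\mid\ga^2<0\}$$
retracts by deformation onto the punctured plane. For a path $\sigma$ in $\scT$, let $\theta(\sigma)\in\RR$ be the variation of $\frac1{2\pi}\arg Z$ along $\sigma$. It depends only on the homotopy class of $\sigma$ with fixed end points.

If $\ga,\ga+\al\in\scT$ and $\al\in\De$, then
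$$2(\ga,\ga+\al)=\ga^2+(\ga+\al)^2-2<0.$$
So the segment $[\ga,\ga+\al]$ lies in $\scT$.

Let $m\ge1$. All weights of the $\g$-module $V^{-m}$ have norm at most $-2m$, and hence lie in $\scT$. Since $\FF$ is free, there is a unique derivation $\pa_m:\FF\to\End(V^{-m})$, that is, a linear map with
$$\pa_m[x,y]=[\pa_mx,\pi(y)]+[\pi(x),\pa_my],$$
such that $\pa_m\h=0$ and
$$(\pa_mx_\al)\,v=\theta([\ga,\ga+\al])\;e^\al v\qquad(v\in V^{-m}_\ga).$$
The right side is read as $0$ if $\ga+\al$ is not a weight. The map $\pa_m$ extends by the Leibniz rule to the enveloping algebra of $\FF$, which is a free associative algebra. A word $w$ in the generators, applied to $V^{-m}_\ga$, determines a polygonal path $\sigma(w,\ga)$ starting at $\ga$. If a vertex of this path is not a weight, then $\pi(w)$ and $\pa_mw$ both vanish on $V_\ga^{-m}$. Otherwise the path lies in $\scT$, and
\begin{equation}\label{word}
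\pa_mw=\theta(\sigma(w,\ga))\,\pi(w)\qquad\hbox{on }V^{-m}_\ga .
\end{equation}

\begin{lem}\label{finite}
Let $y\in\rel$. Then $\pa_my$ has finite rank for every $m$, and $\pa_my=0$ for all sufficiently large $m$.
\end{lem}

\begin{proof}
We may assume that $y$ is homogeneous. Write it as a linear combination of words. Choose $C$ such that $\sum_i|Z(\al_i)|\le C$ for each of these words, where the $x_{\al_i}$ are its letters of nonzero degree.

Suppose that $|Z(\ga)|>C$. Then all the paths $Z(\sigma(w,\ga))$ have the same end points and lie in a disc not containing $0$. The factor in \eqref{word} is therefore the same for all words that contribute. Thus $\pa_my$ is a multiple of $\pi(y)=0$ on $V^{-m}_\ga$.

The remaining weights satisfy $|Z(\ga)|\le C$ and $0\le\ga_+^2\le C^2-2m$. There are finitely many of them, and there are none if $2m>C^2$.
\end{proof}

Set $\Pi=\bigoplus_{\ga\ne0}\scP^0_\ga$. Since $\scP^0$ has no weights in $\De$, no $e^\al$ maps a nonzero weight space of $\scP^0$ into $\scP^0_0$. So $\Pi$ is a $\g$-module. Let $\Pi^*$ be its graded dual. The weights of $\Pi^*$ are imaginary, and $\Pi^*_\mu$ is one-dimensional for $\mu$ isotropic. For $u\in\Pi$, the operator $u_{(-1)}$ commutes with $L_0$ and hence acts on $V^{-m}$. By Lemma \ref{finite} we can define
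$$\psi_m:\rel\to\Pi^*,\qquad \psi_m(y)(u)=\tr_{V^{-m}}\big((\pa_my)\,u_{(-1)}\big).$$

\begin{prop}\label{hom}
Each $\psi_m$ is a homomorphism of $L$-graded $\FF$-modules. For a given $y\in\rel$, only finitely many $\psi_m(y)$ are nonzero.
\end{prop}

\begin{proof}
The trace vanishes unless the degrees of $y$ and $u$ add up to $0$, so $\psi_m$ preserves degrees. For $x\in\FF$ and $y\in\rel$ we have $\pa_m[x,y]=[\pi(x),\pa_my]$, because $\pi(y)=0$. Since $\pa_my$ has finite rank, \eqref{comm} gives
$$\psi_m([x,y])(u)=-\tr\big((\pa_my)\,[\pi(x),u_{(-1)}]\big)=-\psi_m(y)(\pi(x)u).$$
The second statement follows from Lemma \ref{finite}.
\end{proof}

\subsection{Lifts adapted to a standard plane}

Our aim is to show that the $\psi_m$ are linearly independent. The relations that detect them compare two ways of writing one element of $\g$.

Let $P$ be a standard plane, and extend $\ga\mapsto\bar\ga$ to a linear map $L_\RR\to P^*_\RR=\RR\otimes P^*$. Its kernel $P^\perp$ is positive semidefinite. So it maps $\scT$ into $P^*_\RR\setminus\{0\}$ and is an isomorphism on every negative definite plane. It therefore induces an isomorphism of fundamental groups.

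Let $\be\in L$ be such that $\bar\be$ is primitive, and let $\ga,\ga+\be\in L\cap\scT$. The segment $[\bar\ga,\bar\ga+\bar\be]$ avoids $0$, since its end points are nonzero and it contains no other lattice point. Call a path in $\scT$ from $\ga$ to $\ga+\be$ \emph{$P$-straight} if its image in $P^*_\RR\setminus\{0\}$ is homotopic to this segment. The $P$-straight paths form one homotopy class, and we denote the value of $\theta$ on it by $\theta_P(\ga)$.

\begin{lem}\label{lift}
Suppose that $\bar\be$ is primitive. Every $x\in\g_\be$ has a preimage $w_P\in\FF_\be$ such that, for all $m\ge1$ and all weights $\ga,\ga+\be$ of $V^{-m}$,
$$\pa_mw_P=\theta_P(\ga)\,x\qquad\hbox{on }V^{-m}_\ga.$$
\end{lem}

\begin{proof}
By Proposition \ref{ddf} and \eqref{photon}, $x$ is the image of a linear combination $w_P$ of elements
$$[y_1,[y_2,\dots,[y_r,x_\al]\dots]],$$
where $\al\in\be+P$ and $y_i=[x_{\al_i},x_{\mu_i-\al_i}]$ with $\mu_i\in P$. Expand $w_P$ in words. Each word consists of the letter $x_\al$ and of pairs of consecutive letters whose degrees add up to an element of $P$. In $P^*_\RR$, such a pair runs along a segment and back, while $x_\al$ runs from $\bar\ga$ to $\bar\ga+\bar\be$. So all the paths that contribute are $P$-straight, and \eqref{word} applies.
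\end{proof}

\begin{prop}\label{key}
For every $m\geq1$, there exist $y_m\in\rel$ and an isotropic $\mu$ such that $\psi_m(y_m)(e^\mu)\ne0$ and $\psi_{m'}(y_m)=0$ for all $m'>m$.
\end{prop}

\begin{proof}
Let $P_1=\ZZ\de_1+\ZZ\de_2$, and put
$$\rho_0=\de_1+\de_1^*,\qquad \be=\rho_0-2(\de_1+\de_2^*-m\de_2),\qquad \nu_1=2\de_1+\de_2 .$$
Then $\rho_0^2=2$, $\be^2=-8m-2$, $(\be,\rho_0)=(\be,\nu_1)=0$ and $(\rho_0,\nu_1)=2$. Since $(\be,\de_1)=1$, the image of $\be$ in $P_1^*$ is primitive. Let $P_2=r_{\rho_0}P_1$ and $\nu_2=r_{\rho_0}\nu_1$. As $r_{\rho_0}$ fixes $\be$, the image of $\be$ in $P_2^*$ is primitive too.

Set $n=1-\be^2/2$ and
$$x=\nu_1(-1)^ne^\be,\qquad u=\nu_1(-1)^{n-1}e^{-\be}.$$
Because $\nu_1$ is isotropic and orthogonal to $\be$, these vectors are primary. Thus $x\in\p_\be=\g_\be$ and $u\in\Pi_{-\be}$. Let $y=w_{P_1}-w_{P_2}\in\rel_\be$ be the difference of the two preimages of $x$ given by Lemma \ref{lift}. For every $m'\ge1$ we have
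\begin{equation}\label{diff}
\pa_{m'}y=\big(\theta_{P_1}(\ga)-\theta_{P_2}(\ga)\big)\,x\qquad\hbox{on }V^{-m'}_\ga .
\end{equation}
If the segment $[\ga,\ga+\be]$ lies in $\scT$, it is straight for both planes, and the coefficient in \eqref{diff} is zero.

\emph{Step 1: the weights that contribute.} Let $\ga$ and $\ga+\be$ have norm at most $-2m$. Put $\xi=\ga+\be/2$ and $j=(\xi,\be)\in\ZZ$. The two norms are $\xi^2\mp j+\be^2/4$, so $\xi^2\le\frac12-|j|$.

Suppose that $j\neq0$. For $|t|\le\frac12$,
$$(\xi+t\be)^2\le\tfrac12-|j|(1-2|t|)+t^2\be^2\le-\tfrac12+2|t|-10t^2<0,$$
so the segment lies in $\scT$. Suppose that $j=0$. Then $\xi^2=\ga^2+2m+\frac12$. So either $\xi^2<0$, and the segment again lies in $\scT$, or $\xi^2=\frac12$.

Hence only the pairs
\begin{equation}\label{crit}
\ga=\tfrac12(\rho-\be),\qquad\ga+\be=\tfrac12(\rho+\be)
\end{equation}
can contribute, where $\rho$ belongs to
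$$\Sigma=\{\rho\in\be+2L\mid\rho^2=2,\ (\rho,\be)=0\}.$$
Both weights in \eqref{crit} have norm exactly $-2m$. In particular $\pa_{m'}y=0$ for $m'>m$. Note that $\rho_0\in\Sigma$.

\emph{Step 2: the winding numbers.} The real space $\be^\perp$ has signature $(d-2,1)$. Let $\mathcal C$ be the component of its cone of negative vectors whose closure contains $\nu_1$. The reflection $r_{\rho_0}$ fixes a vector of $\mathcal C$, so $\nu_2$ also lies in the closure of $\mathcal C$. Thus $(\tau,\nu_i)<0$ for $\tau\in\mathcal C$ and $i=1,2$.

Let $\rho\in\Sigma$, and choose $\tau\in\mathcal C$ with $(\tau,\rho)=0$ and $\tau^2=\be^2/4$. The two paths
$$\sigma_\pm(t)=\tfrac12\rho-\tfrac12(\cos t)\,\be\pm(\sin t)\,\tau\qquad(0\le t\le\pi)$$
join the weights \eqref{crit} and have constant norm $-2m$. Shrinking $\rho$ to $0$ deforms the loop formed by $\sigma_+$ and the reverse of $\sigma_-$, inside $\scT$, into a circle about the origin in the negative definite plane $\RR\be+\RR\tau$. Hence
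$$\theta(\sigma_+)-\theta(\sigma_-)=\varepsilon\in\{\pm1\}.$$
Since $\mathcal C$ is connected, $\varepsilon$ does not depend on $\tau$ or $\rho$.

Now $\nu_i\in P_i$ is a linear function on $\RR\otimes P_i^*$. It has the constant value $\frac12(\rho,\nu_i)$ on the image of the segment $[\ga,\ga+\be]$, and its value on $\sigma_\pm(t)$ is
$$\tfrac12(\rho,\nu_i)\pm(\sin t)(\tau,\nu_i).$$
A closed half-plane with the boundary point $0$ removed is simply connected. It follows that $\sigma_-$ is $P_i$-straight if $(\rho,\nu_i)\ge0$, and that $\sigma_+$ is $P_i$-straight if $(\rho,\nu_i)\le0$. The two paths are not homotopic, so $(\rho,\nu_i)\neq0$. We conclude that
$$\theta_{P_1}(\ga)-\theta_{P_2}(\ga)=\begin{cases}-\varepsilon\sgn(\rho,\nu_1)&\hbox{if }\rho\in\Sigma',\\ 0&\hbox{otherwise,}\end{cases}$$
where $\Sigma'=\{\rho\in\Sigma\mid(\rho,\nu_1)(\rho,\nu_2)<0\}$. The set $\Sigma'$ contains $\rho_0$.

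\emph{Step 3: the trace.} For the weights \eqref{crit}, the weight spaces of $V^{-m}$ are $\CC e^\ga$ and $\CC e^{\ga+\be}$. We have $Y(x,z)=\nu_1(z)^nY(e^\be,z)$, and all modes of $\nu_1(z)$ commute with one another and with $Y(e^{\pm\be},z)$. So only the zero mode of $\nu_1(z)$ contributes to a matrix coefficient between vectors of level $0$. The same holds for $Y(u,z)$. Using $(\be,\ga)=n-1=-(\be,\ga+\be)$, we find
\begin{align*}
x_{(0)}e^\ga&=\eta(\be,\ga)\,\big(\tfrac12(\rho,\nu_1)\big)^n\,e^{\ga+\be},\\
u_{(-1)}e^{\ga+\be}&=\eta(-\be,\ga+\be)\,\big(\tfrac12(\rho,\nu_1)\big)^{n-1}e^{\ga}.
\end{align*}
The product of the two signs is $\eta(\be,\be)$. The first formula, \eqref{diff} and Lemma \ref{finite} show that $\Sigma'$ is finite. As $2n-1$ is odd,
$$\psi_m(y)(u)=-\varepsilon\,\eta(\be,\be)\sum_{\rho\in\Sigma'}\big|\tfrac12(\rho,\nu_1)\big|^{2n-1}\neq0 .$$

\emph{Step 4: passage to an isotropic weight.} By Proposition \ref{ddf}, $u$ is a linear combination of vectors $A_1\cdots A_re^\mu$ with $A_i\in\g$ and $\mu$ isotropic. For one of them, $\psi_m(y)(A_1\cdots A_re^\mu)\ne0$. Choose preimages $\tilde A_i\in\FF$ of the $A_i$, and put
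$$y_m=[\tilde A_r,\dots,[\tilde A_1,y]\dots].$$
By Proposition \ref{hom}, $\psi_m(y_m)(e^\mu)\ne0$ and $\psi_{m'}(y_m)=0$ for $m'>m$.
\end{proof}

\begin{cor}\label{indep}
For every isotropic $\mu$, the restrictions of $\psi_1,\psi_2,\dots$ to $\rel_\mu$ are linearly independent.
\end{cor}

\begin{proof}
Let $\psi=\sum c_m\psi_m$ be a nontrivial finite linear combination, and let $m$ be the least index with $c_m\ne0$. The annihilator of $\psi(\rel)$ in $\Pi$ is a submodule. Evaluating $\psi$ at $y_m$ shows that this submodule does not contain all the vectors $e^\mu$ with $\mu$ isotropic. We claim that it contains none of them. This gives the result, because $\Pi_{-\mu}=\CC e^{-\mu}$.

Let $\mu$ and $\mu'$ be isotropic, orthogonal and linearly independent. Choose $a\perp\mu'-\mu$ with $(a,\mu)\ne0$. Then $A(a,\mu'-\mu)$ lies in $\p=\g$, and it sends $e^\mu$ to $\pm(a,\mu)e^{\mu'}$. Every isotropic vector is joined to $\de_1$ by a chain of such pairs, since it is orthogonal to a nonzero vector of $P$. So all the $e^\mu$ generate the same submodule, and the claim follows.
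\end{proof}

\begin{rem}
Obtaining a cocycle as the trace of a finite-rank defect is a familiar device. In one dimension it gives the central extension of $\mathfrak{gl}_\infty$ (see \cite{KP}), and in two dimensions, where one counts triangles enclosing a point, it appears in the work of Connes \cite{C}. The sum in Step 3 runs over the hyperplanes $\rho^\perp$ that separate two cusps of the hyperbolic space of $\be^\perp$. In this it resembles the bending cocycles of Johnson--Millson \cite{JM}.
\end{rem}

\section{Root spaces of intersection matrix algebras}

\subsection{Nondegenerate lattices}

Let $S$ be a set of positive integers. By Proposition \ref{hom}, the $\psi_m$ with $m\in S$ define a homomorphism of graded $\FF$-modules
$$\psi_S:\rel\to\bigoplus_{m\in S}\Pi^* .$$
Its kernel is a graded ideal of $\FF$. We put $\g^S=\FF/\ker\psi_S$ and $\scJ^S=\psi_S(\rel)$. Thus there is an exact sequence
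\begin{equation}\label{ext}
0\to\scJ^S\to\g^S\to\g\to0,
\end{equation}
in which $\scJ^S$ is a bounded $\g$-module all of whose weights are imaginary.

\begin{thm}\label{family}
The Lie algebra $\g^S$ is a realization of $\De$. In particular, its centre is zero and its centroid is $\CC\,\mathrm{id}$. Moreover,
\begin{itemize}
\item[(a)] $\dim\g^S_\mu=d-2+|S|$ for every isotropic $\mu$;
\item[(b)] $\dim\g^S_\ga\ge\dim\g_\ga+|S|$ for every imaginary $\ga$;
\item[(c)] all root spaces of $\g^S$ are finite-dimensional if $S$ is finite.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{ext}, the map $\g^S_\ga\to\g_\ga$ is bijective unless $\ga$ is imaginary. Hence every relation of $\g$ whose degree is $0$ or has positive norm holds in $\g^S$. This shows that $\g^S$ is a realization, and Lemma \ref{real} gives its centre and centroid.

Part (c) is clear. Since $\dim\Pi^*_\mu=1$, Corollary \ref{indep} gives $\dim\scJ^S_\mu=|S|$ for $\mu$ isotropic. With Theorem \ref{phys}, this proves (a).

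For (b), we show that $\dim\scJ^S_\ga\geq|S|$ by induction on $|\ga^2|$. Let $\ga^2<0$, and choose the basis of $P$ so that $(\ga,\de_1)=0$. Write $\ga=\ga'+k\de_1$ with $\ga'$ orthogonal to $\de_1$ and $\de_1^*$. Since $(\ga,\ga')=\ga^2$, there is $v\in\ZZ\ga'$ such that $j=(\ga,\de_1^*+v)$ satisfies $|j|\le|\ga^2|/2$. By adding a multiple of $\de_1$ to $\de_1^*+v$, we can give it any even norm without changing $j$.

If $j=0$, we obtain $\kappa\in\De$ with $(\kappa,\ga)=0$. If $j\ne0$, we obtain, after a change of sign if necessary, an isotropic $\kappa$ with $(\kappa,\ga)=-|j|$. In both cases $\lam=\ga-\kappa$ satisfies
$$(\lam,\de_1)=\pm1,\qquad \ga^2<\lam^2\le0,\qquad(\lam,\kappa)<0.$$
So $\lam$ is imaginary, and $\scJ^S_\lam$ embeds in $\scJ^S_\ga$ by Lemma \ref{inj}.
\end{proof}

\begin{thm}\label{main}
Let $L$ be as in \eqref{L}, and let $B$ be a generating basis. Let $\mathcal I$ be an ideal of $\IM(B)$ generated by finitely many elements of the kernel of $\IM(B)\to\g$. Then
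$$\dim\,(\IM(B)/\mathcal I)_\ga=\infty\qquad\hbox{for every imaginary }\ga\in L .$$
In particular, all imaginary root spaces of $\IM(B)$ are infinite-dimensional.
\end{thm}

\begin{proof}
The ideal $\mathcal I$ is graded, because it is stable under $\ad\h$. Let $\FF_B\subseteq\FF$ be the subalgebra generated by $\h$ and the $x_{\pm b}$, $b\in B$. It is free on its generators, and it maps onto $\IM(B)$ by $x_b\mapsto e_b$ and $x_{-b}\mapsto-f_b$. The generators of $\mathcal I$ lift to finitely many elements of $\FF_B\cap\rel$. By Proposition \ref{hom}, there is an $m_0$ such that all $\psi_m$ with $m\ge m_0$ vanish on these elements.

Take $S=\{m\mid m\ge m_0\}$. By Theorem \ref{family} and Lemma \ref{real}, the map $\FF_B\to\g^S$ induces an epimorphism $\IM(B)\to\g^S$. By the choice of $m_0$, it kills $\mathcal I$. The claim now follows from Theorem \ref{family}(b).
\end{proof}

\begin{cor}\label{fp}
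If $L$ has a generating basis, then $\g$ is finitely generated but not finitely presented. It cannot be defined by Slodowy's relations together with finitely many others. Moreover, $H^2(\g,\Pi^*)$ is infinite-dimensional.
\end{cor}

\begin{proof}
Finite generation follows from Lemma \ref{real}. The root spaces of $\g$ are finite-dimensional, so by Theorem \ref{main} the kernel of $\IM(B)\to\g$ is not a finitely generated ideal. Hence neither is the kernel of $\FF_B\to\g$, and $\g$ is not finitely presented.

The space $H^2(\g,\Pi^*)$ is the quotient of $\Hom_\FF(\rel,\Pi^*)$ by the restrictions of derivations $\FF\to\Pi^*$. If a homomorphism of degree $0$ is such a restriction, it is also the restriction of a derivation of degree $0$. Such a derivation vanishes on the generators of $\FF$, since $\Pi^*$ has no weights in $\De\cup\{0\}$. So the classes of the $\psi_m$ are linearly independent by Corollary \ref{indep}.
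\end{proof}

\begin{exam}
For $x^2+y^3+z^7$ we have $d=12$. By Theorem \ref{phys}, the roots of $\g$ of norm $2,0,-2,-4$ have multiplicities $1,10,66,341$. In $\IM(B)$, all roots of norm $0,-2,-4,\dots$ have infinite multiplicity. By Example \ref{sing}, Theorems \ref{phys}, \ref{family}, \ref{main} and Corollary \ref{fp} apply to all the exceptional unimodal singularities and to all the bimodal ones.
\end{exam}

\subsection{Lattices with a radical}\label{radical}

Let $L'=L\oplus R$, where $L$ is as in \eqref{L} and $R$ is the radical of $L'$. The set $\De'$, generating bases and the $L'$-graded algebra $\IM(B')$ are defined as before. Here $\De'=\De+R$.

\begin{cor}
Let $B'$ be a generating basis of $L'$. Then $\IM(B')_\ga$ is infinite-dimensional for every $\ga\in L'\setminus R$ with $\ga^2\le0$. This applies to every isolated surface singularity in $\CC^3$ whose Milnor lattice, with the sign convention of Example \ref{sing}, has exactly two negative squares.
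\end{cor}

\begin{proof}
Let $S$ be infinite. The $L'$-graded Lie algebra $\g^S\otimes\CC[R]$ vanishes in degrees of norm greater than $2$. So there is a homomorphism $\IM(B')\to\g^S\otimes\CC[R]$, which on $\CC\otimes L'$ is the projection onto $\h\otimes1$ and which sends $e_b$ and $f_b$ to suitably normalized nonzero elements of degrees $b$ and $-b$. As in the proof of Lemma \ref{real}, its image contains $\g^S_\al\otimes t^r$ for all $\al\in\De$ and $r\in R$. These spaces generate $\g^S\otimes\CC[R]$, so Theorem \ref{family}(b) applies.

Simple, simple elliptic and cusp singularities have at most one negative square. The last statement therefore follows from Example \ref{sing}.
\end{proof}

\begin{rem}
We have not determined the whole kernel of $\IM(B)\to\g$. In particular, we do not know whether the real root spaces of $\IM(B)$ are one-dimensional. The construction of Section 4 is special to two negative squares. With three or more, $\scT$ is simply connected, and the maps $\pa_m$ have no analogue.
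\end{rem}

\end{document}
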